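\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Log-Concavity of $h$-Vectors of Ladder Determinantal Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\GG}{{\mathfrak G}}
\newcommand{\rank}{\operatorname{rank}}
\begin{document}
\maketitle

\begin{abstract}
Conca and Herzog conjectured that the $h$-vector of a ladder determinantal ring is log-concave. We prove this for all two-sided ladders and minors of all sizes. The theorem also covers every matrix Schubert variety, and every Kazhdan--Lusztig variety at a $321$-avoiding permutation. We compute the numerator of the Hilbert series by a recursion with congruences, resembling Derksen's recursion for products of linear ideals, and solve the recursion by an integral of two Segre classes. As a further application, we show that the interior polynomial of every polymatroid is log-concave.
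\end{abstract}

\section{Introduction}

Let $R$ be a standard graded algebra of dimension $d$ over a field. Its Hilbert series has the form
$$
\HH(R,t)=\frac{h_0+h_1t+\cdots+h_st^s}{(1-t)^d},
$$
and $(h_0,\dots,h_s)$ is called the {\it $h$-vector\/} of $R$. Stanley \cite{Sta} conjectured that $h_k^2\geq h_{k-1}h_{k+1}$ when $R$ is a Cohen--Macaulay domain. In that generality there are counterexamples (see \cite{HKN}). Conca and Herzog \cite{CH} conjectured the same inequalities for ladder determinantal rings, and Rubey \cite{Rub} proved them for $2\times2$ minors. As far as we know, the conjecture has remained open for larger minors.

We write the $h$-vector of a ladder determinantal variety as a sequence of mixed intersection numbers of nef divisors (Theorem~\ref{thmint}). It is therefore log-concave (Theorem~\ref{thmlog}). This proves the conjecture of Conca and Herzog (Corollary~\ref{corCH}). It also gives log-concavity for matrix Schubert varieties and for tangent cones of Schubert varieties in Grassmannians (Corollary~\ref{corSchubert}).

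The method resembles Derksen's computation of the Hilbert series of a product of linear ideals \cite{D1}. There the numerator is known modulo $(1-t)^c$ from smaller arrangements, and this congruence determines it because its degree is bounded. Now a computation modulo a power of a linear form is a computation in the cohomology of a projective space, so such a recursion can be solved by an integral (Example~\ref{exmax}). For a ladder we remove one column of a matrix at a time, and compute modulo the relations which say that the first $m$ row variables are the roots of $(X-t)^m$. In the last section Derksen's argument applies almost unchanged, and gives the log-concavity of K\'alm\'an's interior polynomial (Theorem~\ref{thmpoly}).

We borrow several other ideas. Intersection numbers were used to prove the log-concavity of $h$-vectors of matroids in \cite{Huh,ADH,BST}, and of Kostka numbers in \cite{HMMS}. Our substitution (\ref{eqsub}) is a version, with a parameter, of the exceptional isomorphism of Berget, Eur, Spink and Tseng \cite{BEST}. Our towers of projective lines are of Bott--Samelson type, as in Magyar's work on Schubert polynomials \cite{Mag}.

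\section{Hilbert series and Segre classes}

We call a polynomial $\sum a_kt^k$ {\it log-concave\/} if its coefficients are nonnegative, there is no zero between two nonzero coefficients, and $a_k^2\geq a_{k-1}a_{k+1}$ for all $k$. The {\it $h$-polynomial\/} of an affine cone is the numerator $\sum h_kt^k$ for its coordinate ring.

Let $B$ be a smooth irreducible complex projective variety. We call a vector bundle $U$ on $B$ {\it negative\/} if it is a subbundle of a trivial bundle. If $z_1,\dots,z_r$ are the Chern roots of $U^\vee$, then the Segre classes of $U$ are given by
$$
s_t(U)=\sum_ks_k(U)t^k=\prod_{a=1}^r\frac1{1-tz_a},\qquad s(U)=\sum_ks_k(U)=\frac1{c(U)}.
$$
The class $\xi=c_1(\OO(1))$ on the bundle of lines $\PP(U)$ is nef when $U$ is negative, and $\xi^{r-1+k}$ pushes forward to $s_k(U)$ (see \cite[\S3.1]{Ful}). A {\it nef product\/} is a product of nef divisor classes. We allow $1$ and $0$.

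\begin{lemma}\label{lemKT}
If $\omega$ is a nef product and $\EE,\FF$ are negative bundles on $B$, then
$\int_B\omega\, s_t(\EE)s(\FF)$ is a log-concave polynomial in $t$.
\end{lemma}
\begin{proof}
After adding trivial summands, the ranks $e,f$ of $\EE,\FF$ are positive. Put $d=\dim B-\deg\omega$. For $0\leq k\leq d$, the coefficient of $t^k$ is
$$
a_k=\int_{\PP(\EE)\times_B\PP(\FF)}\omega\,\xi^{e-1+k}\zeta^{f-1+d-k},
$$
where $\xi,\zeta$ are the two tautological classes. The other coefficients vanish. Add a small ample class to $\xi$, to $\zeta$ and to each factor of $\omega$. The $a_k$ become positive, and they are log-concave by the Khovanskii--Teissier inequality \cite[Theorem~1.6.3]{Laz}. Hence $a_ia_l\leq a_ja_{i+l-j}$ for $i\leq j\leq l$. These inequalities survive in the limit, and they exclude internal zeros.
\end{proof}

\section{Ladders}

Let $K$ be an algebraically closed field of any characteristic. A {\it ladder\/} in a $k\times l$ matrix is a set
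$$
Y=\{(a,b)\mid 1\leq a\leq k,\ \mu_a<b\leq\lambda_a\},
$$
where $\mu$ and $\lambda$ are weakly increasing sequences and $0\leq\mu_a\leq\lambda_a\leq l$. Put $n=k+l$. We encode $Y$ by two words $\varepsilon,\eta\in\{t,1\}^n$, each with $k$ letters $t$. The $a$-th letter $t$ is preceded by exactly $\mu_a$ ones in $\varepsilon$, and by exactly $\lambda_a$ ones in $\eta$. Pairs $(\varepsilon,\eta)$ of this form are called {\it admissible}.

Let $\tau_i$ and $\tau'_i$ count the letters $t$ among the first $i$ letters of $\varepsilon$ and of $\eta$. The {\it spanning rectangles\/} of $Y$ are the sets
$$
R(i,j)=\{(a,b)\mid \tau'_j<a\leq\tau_i,\ \ i-\tau_i<b\leq j-\tau'_j\}\subseteq Y,\qquad 1\leq i,j\leq n.
$$
They reach from one boundary path of $Y$ to the other. If a nonempty rectangle in $Y$ is extended as far as possible horizontally, or as far as possible vertically, then the result is a spanning rectangle.

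\begin{definition}
A {\it ladder determinantal variety\/} is an irreducible subvariety of $K^Y$ that is defined, as a set, by conditions $\rank X_R\leq r_R$ on some of the spanning rectangles $R$. Here $X\in K^Y$, and $X_R$ is the submatrix with positions in $R$.
\end{definition}

We recall the relation with Schubert varieties. For $w\in S_n$, let $\Omega_w$ be the set of $M\in\operatorname{GL}_n(K)$ such that
$$
\rank M_{i,j}\leq\#\{a\leq i\mid w(a)\leq j\}\quad\mbox{for all $i,j$,}
$$
where $M_{i,j}$ is the upper left $i\times j$ submatrix. The $\Omega_w$ are the orbit closures for lower triangular matrices acting on the left and upper triangular matrices acting on the right. For $v\in S_n$, let $C_v$ be the affine space of matrices with $1$ in the positions $(i,v(i))$, free entries in the positions $(i,j)$ with $j<v(i)$ and $i<v^{-1}(j)$, and $0$ elsewhere. The {\it Kazhdan--Lusztig variety\/} $\NN_{v,w}$ is $C_v\cap\Omega_w$.

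Let $\sigma_i$ be the transposition $(i,i+1)$, and let $\ell(w)$ be the number of inversions of $w$. The {\it double Grothendieck polynomials\/} $\GG_w(x;y)$ are determined by
$$
\GG_{w_0}=\prod_{i+j\leq n}\Big(1-\frac{x_i}{y_j}\Big),\qquad \GG_w=\pi_i\GG_{w\sigma_i}\ \mbox{ if }w(i)<w(i+1).
$$
Here $w_0$ is the longest permutation, $\sigma_i$ acts on the $x$-variables, and
$$
\pi_if=\frac{x_{i+1}f-x_i\,\sigma_if}{x_{i+1}-x_i}.
$$

\begin{theorem}[see \cite{KM,WY}]\label{thmKL}
If $\NN_{v,w}$ is nonempty, then it is irreducible of codimension $\ell(w)$ in $C_v$. Give the free entry $(i,j)$ the weight $y_{v(i)}/y_j$. Then the numerator of the multigraded Hilbert series of $\NN_{v,w}$, as a subvariety of $C_v$, is $\GG_w(y_{v(1)},\dots,y_{v(n)};y)$.
\end{theorem}

The next statement is essentially known (see \cite{Rob}). We include the proof.

\begin{proposition}\label{propladder}
The $h$-polynomial of a ladder determinantal variety in $K^Y$ is
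\begin{equation}\label{eqh}
h(t)=(1-t)^{-\ell(w)}\,\GG_w(\varepsilon;\eta)
\end{equation}
for some $w\in S_n$.
\end{proposition}
\begin{proof}
Let $v$ send the position of the $a$-th $t$ in $\varepsilon$ to the position of the $a$-th $t$ in $\eta$, and likewise for the ones. Then $\varepsilon_i=\eta_{v(i)}$. Because $\mu_a\leq\lambda_a$, a free entry $(i,j)$ of $C_v$ has $\varepsilon_i=t$ and $\eta_j=1$. The entry in the row of the $a$-th $t$ and the column of the $b$-th one is free exactly when $(a,b)\in Y$. So $C_v=K^Y$.

The rows with $\varepsilon_i=1$ and the columns with $\eta_j=t$ are unit vectors. Clearing with them gives
$$
\rank M_{i,j}=\min(\tau_i,\tau'_j)+\min(i-\tau_i,j-\tau'_j)+\rank X_{R(i,j)}.
$$
Our variety is therefore the intersection of $C_v$ with a union of some of the $\Omega_w$. Being irreducible, it is a single $\NN_{v,w}$. Under the substitution $y=\eta$, every free entry gets the weight $t$. Now apply Theorem~\ref{thmKL}.
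\end{proof}

\section{Main results}

\begin{theorem}\label{thmint}
Let $(\varepsilon,\eta)$ be an admissible pair of length $n$, and let $w\in S_n$. There exist a smooth irreducible complex projective variety $B$, a nef product $\omega$ and negative bundles $\EE,\FF$ on $B$ such that
$$
(1-t)^{-\ell(w)}\,\GG_w(\varepsilon;\eta)=\int_B\omega\,s_t(\EE)s(\FF).
$$
\end{theorem}

The proof is in Section~\ref{secproof}. Together with Proposition~\ref{propladder} and Lemma~\ref{lemKT}, it gives our main theorem.

\begin{theorem}\label{thmlog}
The $h$-polynomial of every ladder determinantal variety is log-concave.
\end{theorem}

Fix $a_1<\cdots<a_r$ and $b_1<\cdots<b_r$. Consider the following minors, all of whose entries are required to lie in $Y$:
\begin{itemize}
\item for $1\leq q\leq r$, the $q\times q$ minors in the first $a_q-1$ rows, and those in the last $b_q-1$ columns;
\item all minors of size $r+1$.
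\end{itemize}
The quotient of the polynomial ring $K[Y]$ by these minors is the {\it ladder determinantal ring cogenerated by\/} $[a_1,\dots,a_r\mid b_1,\dots,b_r]$. (We have reversed the order of the columns used in \cite{HT,Rub}.) It is a domain by \cite{HT}.

\begin{corollary}[conjecture of Conca and Herzog]\label{corCH}
Every ladder determinantal ring cogenerated by a minor has a log-concave $h$-vector.
\end{corollary}
\begin{proof}
The smallest rectangle around a minor in $Y$ lies in $Y$. It is contained in a spanning rectangle with the same rows, and in one with the same columns. So the vanishing of the listed minors amounts to rank conditions on spanning rectangles, and the ring is the coordinate ring of a ladder determinantal variety.
\end{proof}

The same proof applies to Gorla's mixed ladder determinantal rings \cite{Gor}, in which the size of the minors varies along the ladder.

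\begin{corollary}\label{corSchubert}
The following have log-concave $h$-vectors:
\begin{enumerate}
\item every matrix Schubert variety;
\item every nonempty $\NN_{v,w}$ with $v$ a $321$-avoiding permutation;
\item the tangent cone at any point of a Schubert variety in a Grassmannian.
\end{enumerate}
\end{corollary}
\begin{proof}
If $Y$ is a full rectangle, then every upper left submatrix is a spanning rectangle. This gives (1).

For (2), put $\varepsilon_i=t$ if $v(i)>i$, put $\varepsilon_i=1$ otherwise, and define $\eta_{v(i)}=\varepsilon_i$. Since $v$ avoids $321$, it is increasing on each of the two sets of positions. So an inversion $i<i'$, $v(i)>v(i')$ has $\varepsilon_i=t$ and $\varepsilon_{i'}=1$. Hence $(\varepsilon,\eta)$ is admissible, and (\ref{eqh}) holds by Theorem~\ref{thmKL}.

In (3), the Schubert variety is locally the product of an affine space with some $\NN_{v,w}$ at its origin, where $v$ has at most one descent. Such a $v$ avoids $321$. So $\NN_{v,w}$ is a cone, and we can apply (2).
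\end{proof}

\section{Examples}

\begin{example}\label{exmax}
Let $J$ be the $d$-th power of a linear ideal of codimension $c$. By \cite{D1}, the Hilbert series of $J$ has numerator $t^dp(t)$, where $p$ is determined by
$$
t^dp(t)\equiv1\bmod(1-t)^c,\qquad\deg p<c.
$$
The ideal of maximal minors of a generic $d\times(d+c-1)$ matrix has codimension $c$ and a linear resolution with $c$ terms. So it obeys the same two conditions. Its $h$-polynomial $(1-t^dp(t))/(1-t)^c$ has degree $<d$, and is congruent to $(1-t)^{-c}$ modulo $t^d$. This truncation is an integral. If $H$ is the hyperplane class, then
$$
h(t)=\sum_{k<d}\binom{c-1+k}{k}t^k=\int_{\PP^{d-1}}\frac{1}{(1-tH)^c}\cdot\frac1{1-H}.
$$
So we may take $\EE=\OO(-1)^{c}$ and $\FF=\OO(-1)$ in Theorem~\ref{thmint}. For $c=1$ we get $1+t+\cdots+t^{d-1}$. Thus the inequalities in Theorem~\ref{thmlog} need not be strict, and $h(t)$ need not have real roots.
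\end{example}

\begin{example}
The $3\times3$ matrices of rank $\leq1$ have $h(t)=1+4t+t^2$. Let $S$ be the kernel of $\OO^3\to\OO(1)$ on $\PP^2$. Then $s(S)=1+H$, and
$$
\int_{\PP^2}s_t(S\oplus S)s(S\oplus S)=\int_{\PP^2}(1+tH)^2(1+H)^2=1+4t+t^2.
$$
\end{example}

\begin{example}
Let $\mu=(0,0,1)$ and $\lambda=(2,3,3)$, so that $Y$ is a $3\times3$ square with two opposite corners removed. We have
$$
\varepsilon=(t,t,1,t,1,1),\qquad\eta=(1,1,t,1,t,t),\qquad v=351624.
$$
The two $2\times2$ squares in $Y$ are $R(2,2)$ and $R(4,4)$. Their determinants cut out $\NN_{v,w}$ with $w=132546$, and
$$
\GG_w=\Big(1-\frac{x_1x_2}{y_1y_2}\Big)\Big(1-\frac{x_1x_2x_3x_4}{y_1y_2y_3y_4}\Big).
$$
So $\GG_w(\varepsilon;\eta)=(1-t^2)^2$, and (\ref{eqh}) gives $h(t)=(1+t)^2$. This is the expected answer for a complete intersection of two quadrics.
\end{example}

\section{A recursion in towers of projective lines}\label{secproof}

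We first describe the removal of a column. For $w\in S_n$, let $p=w^{-1}(1)$. Let $w'\in S_{n-1}$ be obtained by deleting the value $1$ and lowering the other values by one. Then $\ell(w)=\ell(w')+p-1$.

\begin{lemma}\label{lemcolumn}
The polynomial $\GG_w$ is divisible by $\prod_{a<p}(1-x_a/y_1)$. If $q\in\{p,p+1\}$ and $q\leq n$, then
$$
\GG_w\big|_{x_q=y_1}=\prod_{a<p}\Big(1-\frac{x_a}{y_1}\Big)\cdot\GG_{w'}(x_1,\dots,\widehat{x_q},\dots,x_n;y_2,\dots,y_n).
$$
\end{lemma}
\begin{proof}
We use descending induction on $p$. For $p=n$ the formula holds even without the substitution. Indeed, it holds for $w_0$, and $\pi_1,\dots,\pi_{n-2}$ commute with multiplication by the product.

Suppose that $p<n$, and put $f=\GG_{w\sigma_p}$. Then $\GG_w=\pi_pf$ and $(w\sigma_p)'=w'$. By induction, $f$ is divisible by $\prod_{a\leq p}(1-x_a/y_1)$. This gives the divisibility of $\GG_w$.

If $x_{p+1}=y_1$, then $\sigma_pf=0$, so $\pi_pf=f/(1-x_p/y_1)$. If $x_p=y_1$, then $f=0$, so $\pi_pf=\sigma_pf/(1-x_{p+1}/y_1)$. In both cases the claim follows from the formula for $f|_{x_{p+1}=y_1}$.
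\end{proof}

Next we change variables. Define
\begin{equation}\label{eqsub}
x(z)=\frac{t(1-z)}{1-tz}.
\end{equation}
Then $x(0)=t$, and
\begin{equation}\label{eqtwo}
1-x(z)=\frac{1-t}{1-tz},\qquad1-\frac{x(z)}t=\frac{(1-t)z}{1-tz}.
\end{equation}
For $x_i=x(z_i)$ and $x_{i+1}=x(z_{i+1})$ we also have
\begin{equation}\label{eqratio}
\frac{x_{i+1}}{x_{i+1}-x_i}=\frac{(1-tz_i)(1-z_{i+1})}{(1-t)(z_i-z_{i+1})}.
\end{equation}

Let $(\varepsilon,\eta)$ be admissible, and let $m\geq0$ be the length of the initial run of letters $t$ in $\varepsilon$. We define a power series in $z_1,\dots,z_m$ over $\Q(t)$ by
$$
H_w=(1-t)^{-\ell(w)}\,\GG_w\big(x(z_1),\dots,x(z_m),\varepsilon_{m+1},\dots,\varepsilon_n;\eta\big).
$$
If $i<m$ and $w(i)<w(i+1)$, then (\ref{eqratio}) gives
\begin{equation}\label{eqstep}
H_w=\partial_i\big((1-tz_i)(1-z_{i+1})H_{w\sigma_i}\big),\qquad\partial_if=\frac{f-\sigma_if}{z_i-z_{i+1}}.
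\end{equation}

\begin{definition}
A {\it frame\/} of rank $m$ consists of a smooth irreducible complex projective variety $B$, a nef product $\omega$, and a flag of subbundles $0=U_0\subset U_1\subset\cdots\subset U_m$ with $\rank U_i=i$, such that $U_m$ is negative and
\begin{equation}\label{eqframe}
\omega\,c_i(U_m)=0\quad\mbox{for all }i>0.
\end{equation}
On a frame, $z_i$ denotes the class $c_1((U_i/U_{i-1})^\vee)$.
\end{definition}

Condition (\ref{eqframe}) is our congruence. It says that $\prod_{a\leq m}(X-x(z_a))\equiv(X-t)^m$ modulo the annihilator of $\omega$. We will use it in the forms $\omega\,s_t(U_m)=\omega$ and $\omega z_1\cdots z_m=0$ (for $m\geq1$).

\begin{proposition}\label{propmain}
Let $(\varepsilon,\eta)$, $m$ and $w$ be as above. Take a frame of rank $m$ and negative bundles $\EE,\FF$ on $B$. Then
$$
\Phi=\int_B\omega\,s_t(\EE)s(\FF)\prod_{i=1}^ms(U_i)\cdot H_w(z_1,\dots,z_m)
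$$
is of the form $\int_{B^*}\omega^*s_t(\EE^*)s(\FF^*)$. Here $B^*$ is a tower of $\PP^1$-bundles over $B$, $\omega^*$ is a nef product, and $\EE^*,\FF^*$ are negative bundles.
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$ we have $m=0$ and $H_w=1$, so there is nothing to prove. If $\Phi=0$, we may take $\omega^*=0$.

Let $n>0$. Delete the first letter of $\eta$, and the first occurrence of the same letter in $\varepsilon$. The resulting pair $(\varepsilon',\eta')$ is admissible. Indeed, if $\eta_1=t$, then $\mu_1=\lambda_1=0$, and we delete these two entries. If $\eta_1=1$, then each $\lambda_a$ drops by one and $\mu_a$ becomes $\max(\mu_a-1,0)$. Let $m'$ be the length of the initial run of $t$'s in $\varepsilon'$, and let $H_{w'}$ be the series for $(\varepsilon',\eta')$ and $w'$. We will show that $\Phi$ is zero, or is an integral of the same kind for $H_{w'}$.

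\smallskip
\noindent{\bf The tower.} Suppose that $p=w^{-1}(1)\leq m$. For $i<m$, the bundle $\PP(U_{i+1}/U_{i-1})$ carries a new flag, in which only $U_i$ has been changed. A series $f$ in the classes $z$ of the new flag pushes forward to $\partial_if$ in the classes of the old flag.

We apply this, together with (\ref{eqstep}), for $i=p,p+1,\dots,m-1$ in turn. We obtain a tower $B'\to B$ with a flag $U'_\bullet$, where $U'_i=U_i$ for $i<p$ and for $i=m$. The permutation $w$ is replaced by $\widetilde w=w\sigma_p\cdots\sigma_{m-1}$, which satisfies $\widetilde w(m)=1$ and $\widetilde w'=w'$.

Right after the step with index $i$, the flag contains $U'_{i-1}\subset U'_i\subset U_{i+1}$. So this step contributes the factor
$$
(1-tz_i)(1-z_{i+1})=\frac{s_t(U'_{i-1})}{s_t(U'_i)}\cdot\frac{s(U'_i)}{s(U_{i+1})}.
$$
The first quotients telescope. The denominators of the second quotients cancel against $\prod_is(U_i)$. We get
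\begin{equation}\label{eqtower}
\Phi=\int_{B'}\omega\,s_t(\EE\oplus U_{p-1})\,s(\FF\oplus U_p)\prod_{i=1}^{m-1}s(U'_i)\cdot\frac{H_{\widetilde w}(z'_1,\dots,z'_m)}{s_t(U'_{m-1})},
\end{equation}
where the $z'_i$ belong to the flag $U'_\bullet$. This is also correct for $p=m$, when $B'=B$.

\smallskip
\noindent{\bf The case $\eta_1=1$.} Here $\varepsilon_{m+1}=1$, so $x_{m+1}=y_1$ in the definition of $H_w$. Also $m'\geq m$. A frame of rank $m$ extends to a frame of rank $m'$ by $U_{m+j}=U_m\oplus\OO^j$. The new classes $z_i$ are $0$, and $\omega\,s(U_i)=\omega$ for all $i\geq m$.

If $p>m+1$, then $H_w=0$ by the divisibility in Lemma~\ref{lemcolumn}.

If $p=m+1$, then Lemma~\ref{lemcolumn} with $q=p$, and (\ref{eqtwo}), give
$$
H_w=s_t(U_m)\,H_{w'}(z_1,\dots,z_m,0,\dots,0).
$$
Since $\omega\,s_t(U_m)=\omega$, the induction hypothesis applies to the extended frame.

If $p\leq m$, we apply Lemma~\ref{lemcolumn} to $\widetilde w$ with $q=m+1$. This gives
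$$
H_{\widetilde w}(z')=s_t(U'_{m-1})\,H_{w'}(z'_1,\dots,z'_m,0,\dots,0).
$$
The denominator in (\ref{eqtower}) cancels. The induction hypothesis applies to the extension of the frame $(B',\omega,U'_\bullet)$, with the negative bundles $\EE\oplus U_{p-1}$ and $\FF\oplus U_p$.

\smallskip
\noindent{\bf The case $\eta_1=t$.} Here $\varepsilon_1=t$, so $m\geq1$ and $m'=m-1$. If $p>m$, then $H_w$ is divisible by $z_1\cdots z_m$, by Lemma~\ref{lemcolumn} and (\ref{eqtwo}). So $\Phi=0$.

Suppose that $p\leq m$. The series $H_{\widetilde w}$ is divisible by $z_1\cdots z_{m-1}$, and $\omega z'_1\cdots z'_m=0$. So we may replace $z'_m$ by $0$ in the factor $H_{\widetilde w}$ of (\ref{eqtower}). This means setting $x_m=t=y_1$. Lemma~\ref{lemcolumn} with $q=m$ gives
$$
H_{\widetilde w}(z'_1,\dots,z'_{m-1},0)=z'_1\cdots z'_{m-1}\;s_t(U'_{m-1})\,H_{w'}(z'_1,\dots,z'_{m-1}).
$$
Again the denominator cancels. We can apply the induction hypothesis, provided that $B'$, the class $\omega'=\omega z'_1\cdots z'_{m-1}$ and the flag $U'_1\subset\cdots\subset U'_{m-1}$ form a frame.

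Let $\gamma=z'_1+\cdots+z'_{m-1}$. This class is nef because $U'_{m-1}$ is negative. Modulo the annihilator of $\omega$, condition (\ref{eqframe}) gives
$$
z'_m\equiv-\gamma,\qquad c(U'_{m-1})\equiv\frac1{1-z'_m}\equiv\frac1{1+\gamma}.
$$
So $\omega\,c_i(U'_{m-1})=(-1)^i\omega\gamma^i$ for all $i$. For $i=m-1$ this shows that $\omega'=\omega\gamma^{m-1}$, which is a nef product. For $i=m$ it shows that $\omega\gamma^m=0$, since $U'_{m-1}$ has rank $m-1$. Hence $\omega'c_i(U'_{m-1})=0$ for all $i>0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmint}]
In Proposition~\ref{propmain}, let $B$ be a point, $\omega=1$, $U_i=\C^i$ and $\EE=\FF=0$. All the $z_i$ vanish, so $\Phi=H_w(0,\dots,0)=(1-t)^{-\ell(w)}\GG_w(\varepsilon;\eta)$.
\end{proof}

\section{Application to polymatroids}

Let $\rho$ be an integer polymatroid on $E=\{1,\dots,n\}$. That is, $\rho$ is a nondecreasing submodular integer function on subsets, with $\rho(\emptyset)=0$. For $x\in\Z^E$, write $x(S)=\sum_{i\in S}x_i$, and let
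$$
P=\{x\in\Z^E\mid x(S)\leq\rho(S)\mbox{ for all }S\subseteq E\}.
$$
The {\it bases\/} are the points $a\in P$ with $a(E)=\rho(E)$. An index $i$ is {\it inactive\/} for $a$ if $a-e_i+e_j$ is a base for some $j<i$. K\'alm\'an's {\it interior polynomial\/} \cite{Kal} is
$$
I_E(t)=\sum_{a\text{ base}}t^{\#\{\text{inactive indices for }a\}}.
$$
For the polymatroid of a connected bipartite graph, it is the $h$-polynomial of the edge ring \cite{KP}. This includes the ladder determinantal rings of $2\times2$ minors. For matroids, the next theorem is known \cite{BST}, and our proof follows the same pattern as \cite{BEST}. We have not seen it stated for polymatroids or for bipartite graphs.

\begin{theorem}\label{thmpoly}
The interior polynomial of every integer polymatroid is log-concave.
\end{theorem}

Write $I_A$ for the interior polynomial of the restriction of $\rho$ to $A$, with $I_\emptyset=1$. The following recursion is that of \cite{D1}, with the roles of rank and cardinality exchanged. It is a specialization of the recursion in \cite{D2}.

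\begin{lemma}\label{lemrec}
For $n\geq1$ we have $\deg I_E<n$ and
\begin{equation}\label{eqrec}
\sum_{A\subseteq E}(-1)^{|A|}(1-t)^{\rho(E)-\rho(A)}I_A(t)\equiv0\bmod t^n.
\end{equation}
\end{lemma}
\begin{proof}
The index $1$ is never inactive, which gives the degree bound. Send $x\in P$ to the lexicographically largest base $a\geq x$. By the exchange property, the fiber over $a$ consists of all $x\leq a$ that agree with $a$ in its inactive indices (compare \cite{CF}). Hence
$$
\sum_{x\in P}q^{\rho(E)-x(E)}=\frac{I_E(1-q)}{(1-q)^n}.
$$
If $x_i\leq0$ for all $i\notin A$, then only the inequalities with $S\subseteq A$ matter. So these points of $P$ contribute $q^{\rho(E)-\rho(A)}I_A(1-q)/(1-q)^n$. Up to sign, the alternating sum over $A$ counts the points of $P$ with all coordinates positive. There are finitely many of these, so the alternating sum is a polynomial. Now put $t=1-q$.
\end{proof}

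\begin{proof}[Proof of Theorem~\ref{thmpoly}]
We use the permutohedral variety $X_E$, of dimension $n-1$ (see \cite{BEST}). An equivariant class $f$ is given by polynomials $f_\pi$ in $u_1,\dots,u_n$, one for each ordering $\pi$ of $E$. Its equivariant integral is
$$
\sum_\pi\frac{f_\pi}{(u_{\pi(1)}-u_{\pi(2)})\cdots(u_{\pi(n-1)}-u_{\pi(n)})}.
$$
This is a polynomial, and its value at $u=0$ is the ordinary integral. Let $r_i$ be the increase of $\rho$ at the $i$-th element of $\pi$. Define classes by
$$
\beta_\pi=-u_{\pi(n)},\qquad c_t(\rho)_\pi=\prod_i(1+tu_{\pi(i)})^{r_i}.
$$
The divisor class $\beta$ is nef. We claim that
\begin{equation}\label{eqpoly}
I_E(t)=\int_{X_E}\frac{c_t(\rho)}{1-\beta}.
\end{equation}
The right side has degree $<n$. By induction, it suffices to show that these integrals satisfy (\ref{eqrec}).

Add an element $0$ with $\rho(S\cup\{0\})=\rho(E)$ for all $S$. The equivariant integral of $c_t(\rho)$ over $X_{E\cup\{0\}}$ is divisible by $t^n$, because this variety has dimension $n$. Group the orderings by the set $A$ of elements that precede $0$. The sum over the orderings $j_1,j_2,\dots$ of $E\setminus A$ is
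$$
\sum\frac1{(u_0-u_{j_1})(u_{j_1}-u_{j_2})\cdots}=\prod_{j\in E\setminus A}\frac1{u_0-u_j}.
$$
So $A$ contributes this product, times $(1+tu_0)^{\rho(E)-\rho(A)}$, times the equivariant integral of $c_t(\rho|_A)/(-\beta-u_0)$ over $X_A$. For $A=\emptyset$ the last factor is $1$. Setting $u_0=-1$ and then $u_1=\cdots=u_n=0$ gives (\ref{eqrec}). This proves (\ref{eqpoly}).

By \cite{Hel}, there is a matroid $N$ on a disjoint union of sets $E_i$ of size $\rho(\{i\})+1$, in which $\bigcup_{i\in S}E_i$ has rank $\rho(S)$. Give every element of $E_i$ the coordinate $u_i$. The dual tautological quotient class of $N$ then pulls back to a class on $X_E$ of some rank $r\geq1$, whose total Chern class at $\pi$ is $\prod_i(1+u_{\pi(i)})^{|E_{\pi(i)}|-r_i}$. In ordinary cohomology, its Chern classes therefore satisfy $\sum c_it^i=1/c_t(\rho)$.

For Chern classes pulled back from a matroid in this way, Larson and Partida \cite{LP} prove that
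$$
H^*(X_E,{\mathbb R})[\zeta]/(\zeta^r+c_1\zeta^{r-1}+\cdots+c_r)
$$
satisfies Poincar\'e duality, the Hard Lefschetz theorem and the Hodge--Riemann relations, on the interior of the cone spanned by $\zeta$ and the ample classes. By \cite{Cat}, these relations also hold for products of different classes in the cone. In degree one they are the Khovanskii--Teissier inequalities.

By (\ref{eqpoly}), the coefficient of $t^k$ in $I_E$ is the degree of $\zeta^{r-1+k}\beta^{n-1-k}$ in this ring. We conclude as in the proof of Lemma~\ref{lemKT}.
\end{proof}

\end{document}
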